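\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\Bas}{\mathcal B}
\newcommand{\bb}{\mathfrak b}
\newcommand{\up}{{\uparrow}}
\newcommand{\id}{\mathrm{id}}

\title{Small spaces with a uniform $\w^\w$-base: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Banakh's characterization of small $T_0$-spaces $X$ with a uniform $\w^\w$-base. It says, in particular, that $X$ is separable iff $X$ is cosmic iff $X$ is a $\mathfrak P_0$-space iff the space $C_u(X)$ of uniformly continuous functions is analytic. The proof rests on the boundedness of convergent sequences in $\w^\w$ and needs no descriptive set theory, meager filters or netbases. One clause of the original statement, concerning $K$-analyticity and special compact resolutions of $C_u(X)$, turns out to be false for non-separable $X$. We refute the false implications in ZFC and prove all the others.
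\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns spaces with a \emph{uniform $\w^\w$-base}. Their topology comes from a uniformity having a base $(U_\alpha)_{\alpha\in\w^\w}$ that decreases as $\alpha$ grows in the coordinatewise order. Cascales and Orihuela \cite{CO} showed that compact Hausdorff spaces of this kind are metrizable. The main result of Banakh's memoir \cite[Theorem 6.10.1]{Ban} goes much further and relates seventeen smallness properties of such a space $X$ and of its function space $C_u(X)$. They are listed, with the original numbers, in Theorem~\ref{t:main}. (All references to \cite{Ban} are to its arXiv version.)

The proof in \cite{Ban} has three layers. The first is a local theorem \cite[Theorem 6.4.1]{Ban}, which produces a countable $\mathsf s^*$-network at each point. It uses the analyticity of metrizable spaces with a compact resolution, the Baire property of analytic sets, and Talagrand's description of meager filters. Feng and Nukala \cite{FN} extended the local theorem to other index sets; they dispense with analytic sets but keep meager filters and Talagrand's theorem. The second layer is the theory of netbases, which leads from $\Sigma$-spaces to $\sigma$-spaces and then to $\mathfrak P_0$-spaces. The third consists of function space arguments: a separable $X$ is shown to be cosmic by embedding it into $C_p(C_u(X))$, and the $\IR$-complete case goes through a characterization of Lindel\"of $\Sigma$-spaces. We know of no other proof of the whole theorem.

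We replace these layers by three short consequences of a single diagonal lemma. The first is the local theorem. The second writes down a countable Pytkeev network directly from a countable dense set. The third is a test for separability, which covers both the $\Sigma$-spaces and the $\IR$-complete case. Only textbook facts are quoted.

The theorem cannot be proved exactly as it is stated in \cite{Ban}. There, conditions (12) and (13), saying that $C_u(X)$ has a special compact resolution and that it is $K$-analytic, are claimed to be equivalent to the existence of a compact resolution for \emph{every} $X$. In fact no two of these three properties are equivalent. This is the only correction needed. In particular, all of (1)--(14) remain equivalent when the completion of $X$ is $\IR$-complete. Each implication asserted in \cite[Theorem 6.10.1]{Ban} is either proved or refuted below.

Several ingredients are borrowed. The sets $U_s$ and the use of bounded convergent sequences in $\w^\w$ are standard, see \cite{CO}, \cite{GKL}, \cite{FN}. Lemma~\ref{l:diag} isolates the last step of Banakh's proof of the local theorem; our observation is that the preceding steps can be dropped. Proposition~\ref{p:test} adapts a covering argument from \cite[\S5.4]{Ban}. The compact sets $K(\varphi,V)$, the easy Proposition~\ref{p:dom}, and the pigeonhole argument under $\w_1<\bb$ come from \cite[\S6.9, \S6.7]{Ban}, and the sets $G_s$ of Section~\ref{s:main} are variants of sets used in \cite[\S6.10]{Ban}. Lemma~\ref{l:reindex} is modeled on the theorem of Dobrinen and Todorcevic on continuous cofinal maps \cite[Theorem 20]{DT}. Example~\ref{ex:1} was suggested by the space $C_k(\w_1)$ studied in \cite{FKLS}.

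After the definitions in Section~\ref{s:prelim}, we construct networks in Section~\ref{s:net} and compact resolutions in Section~\ref{s:func}. The main theorem is proved in Section~\ref{s:main}. Section~\ref{s:ex} contains the two counterexamples, which are not used in the proof.

\section{Preliminaries}\label{s:prelim}

In this section we fix the terminology, which agrees with \cite{Ban}.

\subsection{The poset $\w^\w$}
We give $\w^\w$ the coordinatewise order and the product topology. For $s\in\w^k$ let $\up s=\{\alpha\in\w^\w:\alpha|k=s\}$. A convergent sequence in $\w^\w$ takes finitely many values in each coordinate, so
\begin{equation}\label{eq:bounded}
\text{every convergent sequence in $\w^\w$ has an upper bound.}
\end{equation}
A family of sets $(U_\alpha)_{\alpha\in\w^\w}$ is \emph{decreasing} if $U_\beta\subset U_\alpha$ whenever $\alpha\le\beta$. For such a family and $s\in\w^{<\w}$ we write
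$$U_s=\bigcap_{\alpha\in\up s}U_\alpha,\quad\text{so that}\quad U_{\alpha|0}\subset U_{\alpha|1}\subset\dots\subset U_\alpha .$$
A subset $A$ of a poset $Q$ is \emph{$\w^\w$-dominated in $Q$} if there is a monotone family $(q_\alpha)_{\alpha\in\w^\w}$ in $Q$ such that each $a\in A$ lies below some $q_\alpha$. If $A=Q$, we omit ``in $Q$''. The least size of an unbounded set in the preorder $\le^*$ of eventual domination on $\w^\w$ is denoted by $\bb$. This cardinal is regular and uncountable.

\subsection{Networks}
A set \emph{accumulates} at a point $x$ if it has infinite intersection with every neighborhood of $x$. A sequence $(x_n)$ \emph{accumulates} at $x$ if every neighborhood of $x$ contains $x_n$ for infinitely many $n$. A family of sets $\N$ is a \emph{network} if for every point $x$ and neighborhood $O$ of $x$ there is $N\in\N$ with $x\in N\subset O$. It is a \emph{Pytkeev network} (resp.\ a \emph{$\mathsf{cs}^*$-network}) if, in addition, $N$ can be chosen to have infinite intersection with any given set (resp.\ infinite convergent sequence) accumulating at $x$. A regular $T_0$-space
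\begin{itemize}
\item is \emph{cosmic}, an \emph{$\aleph_0$-space}, or a \emph{$\mathfrak P_0$-space} if it has a countable network, $\mathsf{cs}^*$-network, or Pytkeev network, respectively;
\item is a \emph{$\Sigma$-space} if it has a cover $\C$ by closed countably compact sets and a $\sigma$-discrete family $\F$ such that for every $C\in\C$ and open $O\supset C$ there is $F\in\F$ with $C\subset F\subset O$;
\item has \emph{countable extent} if its closed discrete subsets are countable;
\item has \emph{countable discrete cellularity} if its discrete families of non-empty open sets are countable.
\end{itemize}
Cosmic spaces are Lindel\"of and hereditarily separable.

\subsection{Uniform spaces}
Unless stated otherwise, $X$ is a non-empty $T_0$-space with a uniform $\w^\w$-base $\Bas=\{U_\alpha\}_{\alpha\in\w^\w}$. An \emph{entourage} is a member of the uniformity generated by $\Bas$. For $U\subset X\times X$ put $U[x]=\{y:(x,y)\in U\}$ and $U[A]=\bigcup_{x\in A}U[x]$. The space $C_u(X)$ of uniformly continuous real functions inherits its topology and order from $\IR^X$.

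Every entourage contains the set $\{d<1\}$ for some uniformly continuous pseudometric $d$ \cite[\S8.1]{Eng}. Hence $X$ is Tychonoff, and $C_u(X)$ separates points from closed sets. A set $A$ is \emph{totally bounded} if for each entourage $U$ we have $A\subset U[E]$ for some finite $E$. Equivalently, for no entourage $U$ does $A$ contain an infinite \emph{$U$-separated} set, that is, one whose distinct points are never $U$-close. Countably compact sets are totally bounded. We call
\begin{itemize}
\item a set $A\subset X$ \emph{functionally bounded} if every $f\in C_u(X)$ is bounded on $A$;
\item a set \emph{$\sigma$-bounded} if it is a countable union of functionally bounded sets;
\item $X$ \emph{$\w$-narrow} if all its uniformly continuous metric images are separable;
\item a uniform space $Y$ \emph{$\IR$-complete} if the evaluation map $Y\to\IR^{C_u(Y)}$ is a closed topological embedding.
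\end{itemize}

\subsection{Compact resolutions}
Let $(K_\alpha)_{\alpha\in\w^\w}$ be a cover of a space $Y$ by compact sets. It is a \emph{compact resolution} if $K_\alpha\subset K_\beta$ for $\alpha\le\beta$. It is \emph{upper semicontinuous} if $\{\alpha:K_\alpha\subset W\}$ is open for each open $W\subset Y$. Spaces having an upper semicontinuous compact cover are \emph{$K$-analytic}; they are Lindel\"of. Continuous images of Polish spaces are \emph{analytic}.

For a dense set $Z\subset X$, a function $\varphi:Z\to[0,\infty)$ and a sequence of entourages $V=(V_n)_{n\in\w}$, let $K(\varphi,V)$ consist of all $f\in\IR^X$ such that
$$|f|\le\varphi\text{ on }Z\quad\text{and}\quad|f(x)-f(y)|\le2^{-n}\text{ for all }n\in\w,\ (x,y)\in V_n .$$
The set $K=K(\varphi,V)$ is closed in $\IR^X$, and it is pointwise bounded because each ball $V_0[x]$ meets $Z$. So $K$ is a compact equicontinuous subset of $C_u(X)$. The defining inequalities pass to absolute values and suprema, so $K$ contains the function $\hat K=\sup_{f\in K}|f|$.

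\begin{definition}[{\cite[\S6.9]{Ban}}]\label{d:special}
A compact resolution $(K_\alpha)_{\alpha\in\w^\w}$ of $C_u(X)$ is \emph{special} if
\begin{itemize}
\item[(a)] it is upper semicontinuous;
\item[(b)] each function $\hat K_\alpha=\sup_{f\in K_\alpha}|f|$ is uniformly continuous;
\item[(c)] each $K_\alpha$ equals $K(\hat K_\alpha,V)$ for some $V\in\Bas^\w$;
\item[(d)] for all $V\in\Bas^\w$ and $\psi\in C_u(X)$ there is $\alpha$ with $|\psi|\le\hat K_\alpha$ and $K(|\psi|,V)\subset K_\alpha$.
\end{itemize}
\end{definition}

Replacing $U_\alpha$ by $U_\alpha\cup U_\alpha^{-1}$ changes neither the uniformity nor the sets $K(\varphi,V)$. So we assume that all $U_\alpha$, and hence all $U_s$, are symmetric.

\section{Countable networks in spaces with an $\w^\w$-base}\label{s:net}

In this section we prove the diagonal lemma and its three consequences.

\begin{lemma}\label{l:diag}
Let $(U_\alpha)_{\alpha\in\w^\w}$ be any decreasing family of sets and let $\alpha\in\w^\w$. If $S_k$, $k\in\w$, are finite sets with $S_k\cap U_{\alpha|k}=\emptyset$, then some $U_\beta$ is disjoint from $\bigcup_kS_k$.
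\end{lemma}

\begin{proof}
For $k\in\w$ and $p\in S_k$ pick $\beta_{k,p}\in\up(\alpha|k)$ with $p\notin U_{\beta_{k,p}}$. These functions form a finite family or a sequence converging to $\alpha$. Any upper bound $\beta$ of them, given by \eqref{eq:bounded}, is as required.
\end{proof}

The first consequence is \cite[Theorem 6.4.1]{Ban}.

\begin{theorem}[Banakh]\label{t:local}
Let $(O_\alpha)_{\alpha\in\w^\w}$ be a decreasing neighborhood base at a point $x$ of an arbitrary topological space, and let $(x_n)$ accumulate at $x$. Then for every $\alpha$ there is $k$ such that $x_n\in O_{\alpha|k}$ for infinitely many $n$.
\end{theorem}

\begin{proof}
The infinite sets $I_\beta=\{n:x_n\in O_\beta\}$ form a decreasing family. Suppose that all $I_{\alpha|k}$ are finite. Then the finite sets
$$S_k=(I_{\alpha|(k+1)}\cup\{k\})\setminus I_{\alpha|k}$$
cover $\w\setminus I_{\alpha|0}$. Indeed, a number $n\notin I_{\alpha|0}$ lies in $S_n$ if $n\notin I_{\alpha|n}$, and in some $S_k$ with $k<n$ otherwise. By Lemma~\ref{l:diag}, some $I_\beta$ is contained in the finite set $I_{\alpha|0}$, a contradiction.
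\end{proof}

\begin{theorem}\label{t:pytkeev}
If $D$ is a countable dense subset of $X$, then the sets $U_sU_s[d]$, where $s\in\w^{<\w}$ and $d\in D$, form a countable Pytkeev network for $X$.
\end{theorem}

\begin{proof}
Given a point $x$ and its neighborhood $O$, choose $\alpha$ with $U_\alpha^3[x]\subset O$. A sequence listing each point of $D$ infinitely often accumulates at $x$. So Theorem~\ref{t:local} gives a point $d\in D$ such that $(x,d)\in U_{\alpha|k}$ for all large $k$. For these $k$,
$$x\in U_{\alpha|k}[x]\subset U_{\alpha|k}U_{\alpha|k}[d]\subset U_\alpha^3[x]\subset O .$$
Thus our family is a network, and $X$ is hereditarily separable. Now let a set $A$ accumulate at $x$. A countable dense subset of $A\setminus\{x\}$ accumulates at $x$ as well. By Theorem~\ref{t:local}, applied to its injective enumeration, $A\cap U_{\alpha|k}[x]$ is infinite for all large $k$. Hence so is $A\cap U_{\alpha|k}U_{\alpha|k}[d]$.
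\end{proof}

\begin{proposition}\label{p:test}
Let $Z$ be dense in $X$ and let $\F$ be a countable family of subsets of $X$. Suppose that each $z\in Z$ belongs to sets $F_0,F_1,\ldots\in\F$ such that $\{z_k:k\in\w\}$ is totally bounded for every choice of points $z_k\in F_k$. Then $X$ is separable.
\end{proposition}

\begin{proof}
For $F\in\F$ and $s\in\w^{<\w}$ fix a finite set $E$ with $F\subset U_s[E]$, if there is one. Let $D$ be the union of these countably many finite sets.

Take $z\in Z$, the corresponding sets $F_k$, and $\alpha\in\w^\w$. If no $F_k$ is covered by finitely many $U_{\alpha|k}$-balls, we can successively choose
$$z_k\in F_k\setminus U_{\alpha|k}[\{z_i:i<k\}].$$
Lemma~\ref{l:diag} with $S_k=\{(z_i,z_k):i<k\}$ shows that the infinite set $\{z_k:k\in\w\}$ is $U_\beta$-separated for some $\beta$, contrary to the hypothesis. So $z\in F_k\subset U_{\alpha|k}[D]\subset U_\alpha[D]$ for some $k$. As $\alpha$ was arbitrary, $Z\subset\overline D$.
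\end{proof}

\section{Compact resolutions of the function space $C_u(X)$}\label{s:func}

In this section we deal with the conditions on $C_u(X)$. We identify every countably infinite power of $\w$, such as $\w^\w\times(\w^\w)^\w$, with the ordered topological space $\w^\w$.

\begin{proposition}\label{p:dom}
If $Z$ is dense in $X$ and $\{f|Z:f\in C_u(X)\}$ is $\w^\w$-dominated in $\IR^Z$, then $C_u(X)$ has a compact resolution and is an $\w^\w$-dominated poset.
\end{proposition}

\begin{proof}
Let $(\varphi_\gamma)_{\gamma\in\w^\w}$ be a monotone dominating family; we may assume that $\varphi_\gamma\ge0$. For $a=(\gamma,(\alpha_n)_n)$ put $K_a=K(\varphi_\gamma,(U_{\alpha_n})_n)$. These sets form a compact resolution of $C_u(X)$. The functions $\hat K_a$ form a monotone cofinal family in $C_u(X)$.
\end{proof}

For separable $X$ the same construction becomes upper semicontinuous after a change of indices.

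\begin{lemma}\label{l:reindex}
For any downward closed sets $L_j\subset\w^\w$, $j\in\w$, there is a monotone map $r:\w^\w\to\w^\w$ such that $r(\alpha)\ge\alpha$ for all $\alpha$ and all sets $r^{-1}(L_j)$ are open.
\end{lemma}

\begin{proof}
For $s\in\w^j$ choose $\beta_s\in\up s$, outside $L_j$ if possible. Define $\gamma=r(\alpha)$ by the recursion
$$\gamma(n)=\max\big(\{\alpha(n)\}\cup\{\beta_s(n):j\le n,\ s\in\w^j,\ s\le\gamma|j\}\big).$$
The maximum is taken over a finite set, and $\gamma|j$ is a monotone function of $\alpha|j$. For each $j$ we have $\beta_{\gamma|j}\le\gamma$: the two functions agree below $j$, and the recursion gives the inequality from $j$ on. So if $\gamma\in L_j$, then $\beta_{\gamma|j}\in L_j$, which means that $\up(\gamma|j)\subset L_j$. Consequently $\up(\alpha|j)\subset r^{-1}(L_j)$.
\end{proof}

\begin{theorem}\label{t:special}
If $X$ is separable, then $C_u(X)$ is analytic and has a special compact resolution.
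\end{theorem}

\begin{proof}
Fix a countable dense set $D$ and, by Theorem~\ref{t:pytkeev}, a countable network $\N$. Take the map $r$ given by Lemma~\ref{l:reindex} for the sets $\{\alpha:U_\alpha\cap(M\times N)\ne\emptyset\}$, where $M,N\in\N$. For $a=(\varphi,(\alpha_n)_n)$ in $P=\w^D\times(\w^\w)^\w$ put
$$K_a=K\big(\varphi,(U_{r(\alpha_n)})_n\big).$$
This family of compact sets is monotone. Conditions (b) and (c) of Definition~\ref{d:special} follow from $\hat K_a\in K_a$. Given $V$ and $\psi$ as in (d), choose $\varphi\ge|\psi|$ on $D$, and choose $\alpha_n$ so that $U_{\alpha_n}\subset V_n$ and $|\psi(x)-\psi(y)|\le2^{-n}$ on $U_{\alpha_n}$. Then $\psi\in K_a$ and $K(|\psi|,V)\subset K_a$. So the sets $K_a$ cover $C_u(X)$ and satisfy (d).

\begin{claim}\label{cl}
If $a^j\to a$ in $P$ and $f_j\in K_{a^j}$, then the sequence $(f_j)$ lies in a compact subset of $C_u(X)$, and each of its accumulation points $f$ belongs to $K_a$.
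\end{claim}

\begin{proof}
Write $a^j=(\varphi^j,(\alpha^j_n)_n)$. By \eqref{eq:bounded}, all $f_j$ lie in one set $K_b$. Since $\varphi^j\to\varphi$, we have $|f|\le\varphi$ on $D$. Let $(x,y)\in U_{r(\alpha_n)}$ and $\e>0$. By equicontinuity, there are $M,N\in\N$ with $x\in M$ and $y\in N$, on each of which all functions from $K_b$ oscillate by at most $\e$. The set $U_{r(\alpha_n)}$ meets $M\times N$. By the choice of $r$, so does $U_{r(\alpha_n^j)}$ for all large $j$. For these $j$ we get $|f_j(x)-f_j(y)|\le2^{-n}+2\e$. Hence $|f(x)-f(y)|\le2^{-n}$.
\end{proof}

If (a) failed, there would be an open set $W\supset K_a$, a sequence $a^j\to a$, and functions $f_j\in K_{a^j}\setminus W$. By Claim~\ref{cl} they would accumulate at a point of $K_a\setminus W$, which is empty. So the resolution is special.

Finally, let $Q=\{(a,f|D):a\in P,\ f\in K_a\}\subset P\times\IR^D$. Suppose that points $(a^j,f_j|D)$ of $Q$ converge to $(a,g)$. Every accumulation point of $(f_j)$ lies in $K_a$ and extends $g$. As $D$ is dense, there is only one such point $f$, and $f_j\to f$ by compactness. Thus $Q$ is closed in the Polish space $P\times\IR^D$, and the surjection $Q\to C_u(X)$, $(a,f|D)\mapsto f$, is continuous.
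\end{proof}

\section{Characterizing small spaces}\label{s:main}

We can now prove \cite[Theorem 6.10.1]{Ban}, with the correction announced in the Introduction.

\begin{theorem}\label{t:main}
Let $X$ be a $T_0$-space with a uniform $\w^\w$-base. Consider the conditions:
\begin{enumerate}
\item $X$ is cosmic;
\item $X$ is an $\aleph_0$-space;
\item $X$ is a $\mathfrak P_0$-space;
\item some dense subspace of $X$ is a $\Sigma$-space of countable extent;
\item $X$ is separable;
\item $C_u(X)$ is analytic;
\item $C_u(X)$ is cosmic;
\item some dense subset of $X$ is $\sigma$-bounded;
\item $C_u(X)$ is an $\w^\w$-dominated poset;
\item $C_u(X)$ is $\w^\w$-dominated in $\IR^X$;
\item $\{f|Z:f\in C_u(X)\}$ is $\w^\w$-dominated in $\IR^Z$ for some dense $Z\subset X$;
\item $C_u(X)$ has a special compact resolution;
\item $C_u(X)$ is $K$-analytic;
\item $C_u(X)$ has a compact resolution;
\item $X$ is Lindel\"of;
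\item $X$ has countable discrete cellularity;
\item $X$ is $\w$-narrow.
\end{enumerate}
Then the following statements hold.
\begin{itemize}
\item[(A)] Conditions \textup{(1)--(7)} are equivalent and imply all the others.
\item[(B)] $(8)\Ra(9)\Leftrightarrow(10)\Leftrightarrow(11)\Leftrightarrow(14)\Leftarrow(13)\Leftarrow(12)$.
\item[(C)] If the completion of $X$ is $\IR$-complete, then \textup{(1)--(14)} are equivalent.
\item[(D)] If $\w_1<\bb$, then \textup{(1)--(7)} are equivalent to each of \textup{(15)--(17)}.
\end{itemize}
\end{theorem}

\begin{proof}
(A) Theorem~\ref{t:pytkeev} gives $(5)\Ra(3)$ and Theorem~\ref{t:special} gives $(5)\Ra(6)$. The implications $(3)\Ra(2)\Ra(1)\Ra(4)$ and $(6)\Ra(7)$ are immediate. Two more implications close the cycles.

$(4)\Ra(5)$. Let $\C$ and $\F$ witness that a dense subspace $Z$ of countable extent is a $\Sigma$-space. Picking a point from each member of a discrete family of non-empty sets yields a closed discrete set. So $\F$ is countable, and we may close it under finite intersections. Given $z\in C\in\C$, choose members $F_0\supset F_1\supset\dots\supset C$ of $\F$ such that every neighborhood of $C$ contains some $F_k$. Let $z_k\in F_k$. For each entourage $U$ there is a finite set $E$ with $C\subset U[E]$. Then $UU[E]$ is a neighborhood of $C$, so it contains all but finitely many $z_k$. Hence $\{z_k:k\in\w\}$ is totally bounded, and Proposition~\ref{p:test} applies.

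$(7)\Ra(1)$. This is the usual duality argument. For $N$ in a countable network of $C_u(X)$ put $N^+=\{y\in X:g(y)>0\text{ for all }g\in N\}$. Given an open set $O$ and $x\in O$, take $f\in C_u(X)$ with $f(x)=1$ and $f=0$ off $O$. If $f\in N\subset\{g:g(x)>0\}$, then $x\in N^+\subset O$. So the sets $N^+$ form a network.

Thus (1)--(7) are equivalent. Clearly $(5)\Ra(8)$, and $(5)\Ra(12)$ by Theorem~\ref{t:special}; the rest of (9)--(14) will follow from (B). The implications $(1)\Ra(15)\Ra(16)$ are clear. For $(16)\Ra(17)$, note that a non-separable metric image of $X$ has an uncountable discrete family of open balls, and take their preimages.
\smallskip

(B) The implications $(9)\Ra(10)\Ra(11)$ and $(12)\Ra(13)$ are trivial, and (11) implies (9) and (14) by Proposition~\ref{p:dom}.

$(8)\Ra(11)$. If $Z=\bigcup_nZ_n$ with $Z_n$ functionally bounded, use the functions $\varphi_\alpha(z)=\alpha(\min\{n:z\in Z_n\})$.

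$(14)\Ra(10)$. For a compact resolution $(K_\alpha)$, use the functions $\sup(K_\alpha\cup\{0\})$.

$(13)\Ra(14)$. The sets $\{\beta:\beta\le\alpha\}$ are compact. So for an upper semicontinuous compact cover $(K_\alpha)$, the sets $\bigcup_{\beta\le\alpha}K_\beta$ form a compact resolution.
\smallskip

(C) It suffices to prove $(11)\Ra(5)$. The completion $\bar X$ is closed in $\IR^{C_u(\bar X)}$. By the Tychonoff theorem, each functionally bounded subset of $X$ has compact closure in $\bar X$, and hence is totally bounded.

Let $Z$ and $(\varphi_\alpha)$ witness (11). For $s\in\w^k$ put
$$G_s=\{z\in Z:\varphi_\beta(z)\le k\text{ for all }\beta\in\up s\},$$
and let $\F$ consist of the finite intersections of these sets. Fix $z\in Z$. For each $\alpha$ there is $k$ with $z\in G_{\alpha|k}$. Otherwise we would find $\beta_k\to\alpha$ with $\varphi_{\beta_k}(z)>k$, contradicting \eqref{eq:bounded} and monotonicity. If $|f|\le\varphi_\alpha$ on $Z$, then $|f|\le k$ on $G_{\alpha|k}$. So every $f\in C_u(X)$ is bounded on some $G_s$ containing $z$.

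List the sets $G_s$ containing $z$ in a sequence, and let $F_n$ be the intersection of the first $n+1$ of them. Any points $z_n\in F_n$ form a functionally bounded, hence totally bounded, set. By Proposition~\ref{p:test}, $X$ is separable.
\smallskip

(D) It suffices to prove $(17)\Ra(5)$. If $X$ is not separable, choose recursively points $x_\xi$ and indices $\alpha_\xi$, $\xi<\w_1$, with $x_\eta\notin U_{\alpha_\xi}[x_\xi]$ for all $\eta<\xi$. Since $\w_1<\bb$, one function eventually dominates all $\alpha_\xi$. One of its countably many finite modifications $\beta$ satisfies $\alpha_\xi\le\beta$ for uncountably many $\xi$. The corresponding points $x_\xi$ are $U_\beta$-separated. A uniformly continuous pseudometric $d$ with $\{d<1\}\subset U_\beta$ now gives a non-separable metric image of $X$.
\end{proof}

\begin{remark}
In (C), the $\IR$-completeness served only to make functionally bounded subsets of $X$ totally bounded. This property is therefore sufficient for the equivalence of (1)--(14).
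\end{remark}

\section{Two counterexamples}\label{s:ex}

Beyond Theorem~\ref{t:main}, the statement in \cite{Ban} asserts that each of (8)--(11) and (14) implies (12) and (13), and that (13) implies (12). In this section we show in ZFC that all these implications fail. The gap is in the proof of \cite[Theorem 6.9.2]{Ban}, where upper semicontinuity is tested only on open sets of the form $\{f:|f(x)|<a\}$.

Fix a $\le^*$-unbounded family $(b_\xi)_{\xi<\bb}$ in $\w^\w$ with $b_0=0$, and put
$$h(\alpha)=\min\{\xi:b_\xi\not\le^*\alpha\}.$$
The map $h:\w^\w\to\bb$ is monotone, positive and unbounded. Let $H$ be the hedgehog obtained from $\bb\times[0,1]$ by collapsing $\bb\times\{0\}$ to a point $o$. For $w:\bb\to[0,\infty)$, let $\rho_w$ be the path pseudometric on $H$ in which the $\xi$-th spine has length $w(\xi)$. Thus the distance from $(\xi,s)$ to $(\eta,t)$ is $w(\xi)|s-t|$ if $\xi=\eta$, and $w(\xi)s+w(\eta)t$ otherwise.

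\begin{example}\label{ex:1}
There is a functionally bounded $T_0$-space $X$ with a uniform $\w^\w$-base for which $C_u(X)$ is not Lindel\"of. It satisfies (8)--(11) and (14), but neither (12) nor (13).
\end{example}

\begin{proof}
Let $w_\alpha(\xi)=\alpha(0)$ for $\xi<h(\alpha)$, and $w_\alpha(\xi)=0$ otherwise. The sets $U_\alpha=\{\rho_{w_\alpha}\le1\}$ decrease, satisfy $U_{3\alpha}^3\subset U_\alpha$, and intersect in the diagonal. So they form a uniform $\w^\w$-base of a Hausdorff topology on $X=H$.

Given $f\in C_u(X)$, take $\alpha$ such that $|f(x)-f(y)|<1$ on $U_\alpha$. Each point can be joined to $o$ by $\alpha(0)+1$ steps from $U_\alpha$, so $f$ is bounded. Moreover, for $\xi=h(\alpha)$ the function $f$ lies in the open set
$$W_\xi=\{g\in C_u(X):|g(\xi,1)-g(o)|<1\}.$$
Hence $(W_\xi)_{\xi<\bb}$ covers $C_u(X)$. For $\eta<\bb$ let $f_\eta(\xi,t)=t$ if $\xi<\eta$, and $f_\eta(\xi,t)=0$ otherwise. This function is uniformly continuous, since $\alpha(0)|f_\eta(x)-f_\eta(y)|\le\rho_{w_\alpha}(x,y)$ whenever $h(\alpha)\ge\eta$. It lies in no $W_\xi$ with $\xi<\eta$. As $\bb$ has uncountable cofinality, there is no countable subcover.
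\end{proof}

The next example exploits the dependence of Definition~\ref{d:special}(c) on the base.

\begin{example}\label{ex:2}
There is a $T_0$-space $X$ with a uniform $\w^\w$-base that satisfies (13) but not (12).
\end{example}

\begin{proof}
Let $X=\w\times H$. Now put $w_\alpha(\xi)=2$ for $\xi<h(\alpha)$, and $w_\alpha(\xi)=1$ otherwise. Let $U_\alpha$ consist of the pairs $((n,x),(n,y))$ with $\rho_{w_\alpha}(x,y)\le2^{-\alpha(n)}$. Define $E_\alpha$ in the same way with the constant weight $1$. The family $(U_\alpha)$ decreases and $E_{\alpha+1}\subset U_\alpha\subset E_\alpha$. So $(U_\alpha)$ is a uniform $\w^\w$-base of a Hausdorff topology.

For $a=(\gamma,(\alpha_m)_m)$ consider the set of all $f$ such that $|f(n,o)|\le\gamma(n)$ for all $n$, and $|f(x)-f(y)|\le2^{-m}$ on $E_{\alpha_m}$ for all $m$. These sets are closed in $\IR^X$ and, by chains along the spines, pointwise bounded. They form a compact resolution of $C_u(X)$. On a fixed copy of $H$, each of the defining conditions involves a single coordinate of $a$. So the conclusion of Claim~\ref{cl} holds, the resolution is upper semicontinuous, and (13) follows.

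Suppose that $(K_\alpha)$ is a special compact resolution, with $K_\alpha=K(\hat K_\alpha,(U_{\beta^\alpha_m})_m)$. For $g:[0,1]\to[0,1]$ with $g(0)=0$, let $g^\eta\in\IR^X$ equal $g$ on the $\eta$-th spine of $\{0\}\times H$ and vanish elsewhere. If $K_\alpha$ contains the constant $1$, then $g^\eta\in K_\alpha$ if and only if for every $m$
\begin{equation}\label{eq:mod}
|g(s)-g(t)|\le2^{-m}\quad\text{whenever}\quad w_{\beta^\alpha_m}(\eta)\,|s-t|\le2^{-\beta^\alpha_m(0)}.
\end{equation}

For $\xi<\bb$ take $\delta$ with $h(\delta)>\xi$. Choose $\gamma_\xi$ so that $K_{\gamma_\xi}$ contains $1$, $\id^0$, and the uniformly continuous function $p(n,\eta,t)=2^{\delta(n)}t$. Let $\alpha\ge\gamma_\xi$. The inequality $|p(x)-p(y)|\le1$ on $U_{\beta^\alpha_m}$, tested on spines of weight $1$, forces $\beta^\alpha_m\ge\delta$. So $h(\beta^\alpha_m)>\xi$ for all $m$, and \eqref{eq:mod} gives
\begin{equation}\label{eq:move}
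g^0\in K_\alpha\ \Leftrightarrow\ g^\eta\in K_\alpha\qquad\text{for all }\alpha\ge\gamma_\xi\text{ and }\eta\le\xi .
\end{equation}

As $\bb$ has uncountable cofinality, we can build $\alpha$, one coordinate at a time, so that each $\up(\alpha|k)$ contains $\gamma_\xi$ for cofinally many $\xi$. By upper semicontinuity, the set $\{\alpha':f\in K_{\alpha'}\}$ is closed for each $f$. In particular, $1,\id^0\in K_\alpha$.

Fix $\eta<\bb$ above all $h(\beta^\alpha_m)$, and let $g^0\in K_\alpha$. By \eqref{eq:move}, $g^\eta\in K_{\max(\alpha,\gamma_\xi)}$ for all $\xi\ge\eta$. These indices have $\alpha$ in their closure, so $g^\eta\in K_\alpha$. In \eqref{eq:mod} the spine $\eta$ has weight $1$ and the spine $0$ has weight $2$ for every $m$. Therefore $\tilde g^0\in K_\alpha$, where $\tilde g(t)=g(\min\{2t,1\})$. Iterating from $g=\id$, we see that all functions $\min\{2^kt,1\}$ satisfy \eqref{eq:mod} on the spine $0$. This is false for $m=1$ and large $k$.
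\end{proof}

\end{document}
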